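\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\title{Measuring inductive data types from first principles}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Categorical semantics}
\keywords{Inductive data types, measuring coalgebras, enriched categories}
\nolinenumbers

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz-cd}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Pres}{\mathcal S}
\newcommand{\Sol}{\mathcal Q}
\newcommand{\I}{\mathbb I}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\CoAlg}{\mathsf{CoAlg}}
\newcommand{\uAlg}{\underline{\mathsf{Alg}}}
\newcommand{\uCoAlg}{\underline{\mathsf{CoAlg}}}
\newcommand{\uC}{\underline{\mathcal C}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\ev}{\mathsf{ev}}
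\newcommand{\tone}{\mathtt t}
\newcommand{\name}[1]{\ulcorner #1 \urcorner}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of a theorem of North and P\'eroux: the algebras of an accessible, lax symmetric monoidal endofunctor on a locally presentable, closed symmetric monoidal category are enriched, tensored, and powered over its coalgebras. The enriched structure comes from one identity, which says that the endofunctor respects composition of maps parametrized by coalgebras. Tensors are initial algebras, and hom-coalgebras are found by unrolling coalgebras into sequences. The proof uses no result about locally presentable categories beyond their definition, no free or cofree constructions, and no theory of monoidal actions.
\end{abstract}

\section{Introduction}

In the semantics of programming languages, an inductive data type is modelled by the initial algebra of an endofunctor $F$. The coalgebras of $F$ model systems that can be observed one step at a time. For $F = \id + 1$, for example, the data type is that of the natural numbers, and the systems are countdowns that may or may not stop.

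In algebra, Sweedler \cite{Swe69} attached a universal \emph{measuring} coalgebra to each pair of algebras over a field. These coalgebras are the hom-objects of an enriched category, and the same pattern has since been found in many other settings (e.g.\ \cite{HLV17,Per22,MRU22}). North and P\'eroux \cite[Thm.~31]{NP23} found it for data types: if $F$ is an accessible, lax symmetric monoidal endofunctor of a locally presentable, closed symmetric monoidal category, then the category $\Alg$ of $F$-algebras is enriched, tensored, and powered over the category $\CoAlg$ of $F$-coalgebras. We give a simpler proof of this result (\cref{thm:main}), under the same hypotheses and with the same three functors.

The original proof starts from the local presentability of $\Alg$ and $\CoAlg$ \cite[Cor.~2.75, Ex.~2.j]{AR94}. This rests on the accessibility of inserters, a case of the limit theorem of Makkai and Par\'e \cite{MP89}. It supplies free algebras, cofree coalgebras, coequalizers of algebras, and equalizers of coalgebras, from which the tensors and hom-objects are built. Convolution is then exhibited as an action of a monoidal category, and a general theorem converts the action into an enrichment \cite{JK01,HLV17}. The later accounts \cite{MNP24,MNP25} add that $\CoAlg$ is closed, and they keep the route through local presentability and (co)free (co)algebras.

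We need none of these steps. Our proof consists of three observations.
\begin{enumerate}
\item The functor $F$ acts on maps $C \otimes X \to Y$ parametrized by a coalgebra $C$, and it respects their composition (\cref{lem:graded}). A measuring is then a map that satisfies the usual equation for a homomorphism. Composition and powers follow by short calculations, with no action whose coherence must be checked.
\item The tensor $C \triangleright A$ is the initial algebra of an endofunctor given by one pushout (\cref{prop:tensor}).
\item Every coalgebra is covered by coalgebras carried by countable coproducts of presentable objects. This yields both the hom-coalgebras and the closed structure of $\CoAlg$ (\cref{prop:representable}).
\end{enumerate}
Besides the Yoneda lemma and coherence for monoidal categories, we import two textbook results: Ad\'amek's initial algebra chain and Freyd's representability criterion. Both are stated below, and neither involves presentability or monoidal structure.

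The definitions, the composition of measurings, and the convolution algebra are those of \cite{NP23}. Each of our observations also has a precedent. The first uses Wood's idea of grading morphisms by the objects of a monoidal category, so that an enrichment is a representable grading \cite{Woo76} (see also \cite{MU22,LW25}). The second adapts the construction of relative fixed points on (co)slice categories \cite{AT12,SMK25}. The third is a variant of the familiar generation of coalgebras by small ones \cite{Bar93,AP04,San02}, followed by the pushout argument from the special adjoint functor theorem. Our contribution is to show that these devices, in their weakest forms, suffice for the whole theorem.

We begin in \cref{sec:example} with the functor $\id + 1$, for which all three observations can be seen by hand. The proof is in \cref{sec:general} and does not depend on the example. Two routine verifications are in the appendix.

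\section{Illustrative example: \texorpdfstring{$\id + 1$}{id + 1}}\label{sec:example}

Let $FX = X + \{\tone\}$ on $\Set$. An algebra is a set $A$ with an element $0_A$ and a successor $a \mapsto a+1$. A coalgebra is a set $C$ with a partially defined predecessor $c \mapsto c-1$. In the product of two coalgebras, $(d,c)-1$ is $(d-1,c-1)$ if both entries are defined, and is undefined otherwise.

\subsection{Composing partial homomorphisms}

Consider a family of functions $f_c \colon X \to Y$ indexed by a coalgebra $C$. We can apply $F$ to the family while advancing the index: let $(F_C f)_c \colon FX \to FY$ be $F(f_{c-1})$ if $c-1$ is defined, and constant at $\tone$ otherwise. For algebras $(A,\alpha)$ and $(B,\beta)$, the equation $f_c \circ \alpha = \beta \circ (F_C f)_c$ reads
\begin{equation}\label{eq:example}
f_c(0_A) = 0_B, \qquad
f_c(a+1) = \begin{cases} f_{c-1}(a)+1 & \text{if $c-1$ is defined,}\\ 0_B & \text{otherwise.}\end{cases}
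\end{equation}
These are the conditions that define a measuring, or family of partial homomorphisms, in \cite{NP23}.

Families compose by $(g \bullet f)_{(d,c)} = g_d \circ f_c$, and $F_{D \times C}(g \bullet f) = F_D g \bullet F_C f$. Indeed, at an index $(d,c)$ with a predecessor this is the functoriality of $F$, and at any other index both sides are constant at $\tone$. So measurings compose for the same reason that homomorphisms do (cf.\ \cref{cor:compose}).

\subsection{The universal objects}

The tensor $C \triangleright A$ should be the algebra generated by $C \times A$ subject to \eqref{eq:example}. We can build it one layer at a time. Given $f \colon C \times A \to B$, regard $FB$ as a set of formal successors together with a formal zero, and glue it to $C \times A$ as \eqref{eq:example} prescribes. The result is again a set with a map from $C \times A$. Iterating from the identity of $C \times A$ and taking the colimit gives $C \triangleright A$ (cf.\ \cref{prop:tensor}).

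For the hom-coalgebra, we unroll an element $c$ into the sequence $c, c-1, c-2, \dots$, ignoring whether it repeats. A measuring labels this sequence by functions $A \to B$. Although coalgebras can be arbitrarily large, there is only a set of such labelled sequences (cf.\ \cref{prop:representable}). Here they already form the universal measuring: $\uAlg(A,B)$ is the set of nonempty finite or infinite sequences of functions $A \to B$ that satisfy \eqref{eq:example}, where each entry is followed by its predecessor. Its own predecessor map deletes the first entry.

\section{General theory}\label{sec:general}

Fix a closed symmetric monoidal category $(\C,\otimes,\I)$ with symmetry $\tau$ and internal hom $\uC(-,-)$. We suppress associators and unitors. Fix also a lax symmetric monoidal endofunctor $F$. Thus we have a natural transformation $\nabla_{X,Y} \colon FX \otimes FY \to F(X \otimes Y)$ and a map $\eta \colon \I \to F\I$ such that
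\begin{description}
\item[(L1)] $\nabla_{X \otimes Y,Z} \circ (\nabla_{X,Y} \otimes FZ) = \nabla_{X,Y \otimes Z} \circ (FX \otimes \nabla_{Y,Z})$;
\item[(L2)] $\nabla_{\I,X} \circ (\eta \otimes FX) = \id_{FX} = \nabla_{X,\I} \circ (FX \otimes \eta)$;
\item[(L3)] $F\tau \circ \nabla_{X,Y} = \nabla_{Y,X} \circ \tau$.
\end{description}
We write $\alpha \colon FA \to A$ and $\beta \colon FB \to B$ for the structure maps of algebras $A$ and $B$, and $\chi_C \colon C \to FC$ for that of a coalgebra $C$.

\subsection{Measurings as graded homomorphisms}

\begin{proposition}[{Proof in \cref{app:coalg}}]\label{prop:coalg}
The symmetric monoidal structure of $\C$ lifts to $\CoAlg$, with $\chi_\I = \eta$ and $\chi_{D \otimes C} = \nabla_{D,C} \circ (\chi_D \otimes \chi_C)$. The forgetful functor $\CoAlg \to \C$ creates colimits.
\end{proposition}

\begin{definition}[Graded maps]
Let $C$ be a coalgebra and let $X, Y$ be objects of $\C$. A \emph{map of grade $C$}, written $f \colon X \to_C Y$, is a morphism $f \colon C \otimes X \to Y$ of $\C$. Given also $g \colon Y \to_D Z$ and a coalgebra homomorphism $u \colon C' \to C$, we put
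\begin{align*}
g \bullet f &= g \circ (D \otimes f) &&\colon X \to_{D \otimes C} Z,\\
u^* f &= f \circ (u \otimes X) &&\colon X \to_{C'} Y,\\
F_C f &= Ff \circ \nabla_{C,X} \circ (\chi_C \otimes FX) &&\colon FX \to_C FY.
\end{align*}
\end{definition}

We regard ordinary morphisms as maps of grade $\I$. Since $\otimes$ is a functor, the operation $\bullet$ is associative, has the identities of $\C$ as units, and satisfies
\begin{equation}\label{eq:reindex}
(v \otimes u)^*(g \bullet f) = v^* g \bullet u^* f .
\end{equation}

\begin{lemma}\label{lem:graded}
For $f$, $g$, $u$ as above and any morphism $h$ of $\C$, we have
\[
F_\I h = Fh, \qquad F_{C'}(u^* f) = u^*(F_C f), \qquad F_{D \otimes C}(g \bullet f) = F_D g \bullet F_C f .
\]
\end{lemma}

\begin{proof}
The first identity is (L2). The second follows from the naturality of $\nabla$ and $Fu \circ \chi_{C'} = \chi_C \circ u$. For the third, the naturality of $\nabla$ and then (L1) give
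\begin{align*}
F_D g \bullet F_C f
&= Fg \circ \nabla_{D,Y} \circ (FD \otimes Ff) \circ (FD \otimes \nabla_{C,X}) \circ (\chi_D \otimes \chi_C \otimes FX)\\
&= F(g \bullet f) \circ \nabla_{D,C \otimes X} \circ (FD \otimes \nabla_{C,X}) \circ (\chi_D \otimes \chi_C \otimes FX)\\
&= F(g \bullet f) \circ \nabla_{D \otimes C,X} \circ (\chi_{D \otimes C} \otimes FX). \qedhere
\end{align*}
\end{proof}

\begin{definition}[{Measuring, cf.\ \eqref{eq:example}}]
For algebras $A$ and $B$, a map $f \colon A \to_C B$ is a \emph{measuring} if
\[
f \bullet \alpha = \beta \bullet F_C f .
\]
The set of these measurings is denoted $\mu_C(A,B)$.
\end{definition}

Written out, the condition is $f \circ (C \otimes \alpha) = \beta \circ Ff \circ \nabla_{C,A} \circ (\chi_C \otimes FA)$, as in \cite[Def.~18]{NP23}.

\begin{corollary}\label{cor:compose}
We have $\mu_\I(A,B) = \Alg(A,B)$. If $f$ and $g$ are measurings, then so are $u^* f$ and $g \bullet f$. In particular, $\mu$ is a functor $\CoAlg^\op \times \Alg^\op \times \Alg \to \Set$.
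\end{corollary}

\begin{proof}
The first two claims follow from the first two identities of \cref{lem:graded} and \eqref{eq:reindex}. If $f \in \mu_C(A,B)$ and $g \in \mu_D(B,T)$, where $T$ has structure map $\theta$, then
\[
g \bullet f \bullet \alpha = g \bullet \beta \bullet F_C f = \theta \bullet F_D g \bullet F_C f = \theta \bullet F_{D \otimes C}(g \bullet f). \qedhere
\]
\end{proof}

We now represent $\mu$ in each of its three variables.

\subsection{Accessibility and the measuring tensor}

From now on, $\C$ is locally presentable and $F$ is accessible. By definition \cite{AR94}, this means that $\C$ is locally small and cocomplete, and that there are an infinite regular cardinal $\lambda$ and a set $\Pres$ of objects such that
\begin{description}
\item[(P1)] every object of $\C$ is a $\lambda$-directed colimit of objects of $\Pres$;
\item[(P2)] $F$ and the functors $\C(S,-)$ for $S \in \Pres$ preserve $\lambda$-directed colimits.
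\end{description}

\begin{theorem}[{Ad\'amek \cite{Ada74}}]\label{thm:adamek}
If an endofunctor $G$ of a cocomplete category preserves colimits of chains of length $\lambda$, then it has an initial algebra. Its carrier is the colimit of the chain $0 \to G0 \to G^2 0 \to \cdots$ of length $\lambda$.
\end{theorem}

\begin{proposition}[Measuring tensor]\label{prop:tensor}
For a coalgebra $C$ and an algebra $A$, there are an algebra $C \triangleright A$ and a measuring $\iota \colon A \to_C C \triangleright A$ such that
\[
- \bullet \iota \colon \Alg(C \triangleright A, B) \longrightarrow \mu_C(A,B)
\]
is a bijection for every algebra $B$.
\end{proposition}

\begin{proof}
Define an endofunctor $G$ of the cocomplete category $(C \otimes A)/\C$ by sending an object $f \colon C \otimes A \to B$ to the bottom map of the following pushout in $\C$.
\[
\begin{tikzcd}
C \otimes FA \ar[r,"F_C f"] \ar[d,"C \otimes \alpha"'] & FB \ar[d]\\
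C \otimes A \ar[r,"Gf"'] & B_f
\end{tikzcd}
\]
A morphism $h \colon f \to h \circ f$ is sent to the map of pushouts induced by $Fh$, which exists because $F_C(h \circ f) = Fh \circ F_C f$.

By the universal property of the pushout, a morphism $Gf \to f$ amounts to a map $\beta \colon FB \to B$ with $f \circ (C \otimes \alpha) = \beta \circ F_C f$. So a $G$-algebra is an $F$-algebra $B$ together with a measuring $f \colon A \to_C B$. Likewise, a morphism $h$ under $C \otimes A$ is a $G$-homomorphism exactly when it is an $F$-homomorphism. Hence an initial $G$-algebra is precisely a pair $(C \triangleright A, \iota)$ as required.

Colimits of $\lambda$-chains in $(C \otimes A)/\C$ are computed in $\C$. They are preserved by $F$ by (P2), and they commute with pushouts. So $G$ preserves them, and \cref{thm:adamek} applies.
\end{proof}

\subsection{The universal measuring}

Call a functor $P \colon \D^\op \to \Set$ \emph{continuous} if it sends small colimits in $\D$ to limits.

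\begin{theorem}[{Freyd, see \cite[Sect.~V.6, Thm.~3]{Mac98}}]\label{thm:freyd}
Let $\D$ be locally small and cocomplete, and let $P \colon \D^\op \to \Set$ be continuous. Suppose there is a set $\Sol$ of objects such that, for every object $C$, each $x \in P(C)$ is in the image of $P(q)$ for some $q \colon C \to Q$ with $Q \in \Sol$. Then $P$ is representable.
\end{theorem}

\begin{proposition}\label{prop:representable}
Every continuous functor $P \colon \CoAlg^\op \to \Set$ is representable.
\end{proposition}

\begin{proof}
By \cref{prop:coalg}, $\CoAlg$ is cocomplete, so we only have to find $\Sol$. Fix a coproduct $\coprod_{n \geq 0} S_n$ for each sequence of objects of $\Pres$, and call a coalgebra \emph{small} if its carrier is one of these. The small coalgebras form a set. Let $W$ be the coproduct of one copy of $K$ for each pair $(K,y)$ with $K$ small and $y \in P(K)$. By continuity, some $w \in P(W)$ restricts to $y$ on the copy indexed by $(K,y)$, for all such pairs.

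There is only a set of parallel pairs $S \rightrightarrows W$ in $\C$ with $S \in \Pres$. Fix a joint coequalizer in $\C$ for each subset of these pairs, and let $\Sol$ be the set of coalgebras carried by one of these objects. Now let $x \in P(C)$.

\emph{Unrolling $C$.}
By (P1), the carrier of $C$ is a $\lambda$-directed colimit of objects $S_i \in \Pres$, with transition maps $c_{ij} \colon S_i \to S_j$ and cocone $c_i \colon S_i \to C$. By (P2), we can choose for each $i$ an index $s(i)$ and a map
\[
\chi_i \colon S_i \to FS_{s(i)} \qquad \text{with} \qquad Fc_{s(i)} \circ \chi_i = \chi_C \circ c_i .
\]
Make $K_i = \coprod_{n \geq 0} S_{s^n(i)}$ a small coalgebra: on summand $n$, its structure map is $\chi_{s^n(i)}$ followed by $F$ applied to the injection of summand $n+1$. The displayed equation says that the maps $c_{s^n(i)}$ form a homomorphism $k_i \colon K_i \to C$.

\emph{Gluing $C$ to $W$.}
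Let $l_i \colon K_i \to W$ be the injection indexed by $(K_i, P(k_i)x)$. The $k_i$ and the $l_i$ induce the maps $k$ and $l$ in the following pushout of coalgebras.
\[
\begin{tikzcd}
\coprod_i K_i \ar[r,"k"] \ar[d,"l"'] & C \ar[d,"q"]\\
W \ar[r] & Q
\end{tikzcd}
\]
The elements $P(k)x$ and $P(l)w$ agree on each $K_i$, so they are equal. As $P$ sends the pushout to a pullback, $x$ is in the image of $P(q)$.

It remains to see that $Q$ is isomorphic to a member of $\Sol$. Let $\nu_{i,n} \colon S_{s^n(i)} \to \coprod_i K_i$ be the injection of summand $n$ of $K_i$. In $\C$, the map $k$ is the joint coequalizer of the pairs
\[
(\nu_{i,n},\ \nu_{s^n(i),0}) \quad \text{for all } i, n, \qquad\qquad (\nu_{i,0},\ \nu_{j,0} \circ c_{ij}) \quad \text{for all } i \leq j .
\]
Indeed, a map that coequalizes the pairs of the first kind amounts to a family of maps out of the $S_i$, and the pairs of the second kind make this family a cocone. Since the pushout is computed in $\C$, the map $W \to Q$ is the joint coequalizer of these pairs composed with $l$. All their domains lie in $\Pres$, so we are done.
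\end{proof}

\begin{corollary}[Universal measuring]\label{cor:hom}
For algebras $A$ and $B$, the functor $\mu_-(A,B)$ is represented by a coalgebra $\uAlg(A,B)$. Moreover, the monoidal category $\CoAlg$ is closed.
\end{corollary}

\begin{proof}
The set $\mu_C(A,B)$ is the equalizer of the two functions
\[
\C(C \otimes A, B) \rightrightarrows \C(C \otimes FA, B), \qquad f \mapsto f \bullet \alpha, \qquad f \mapsto \beta \bullet F_C f,
\]
which are natural in $C \in \CoAlg$ by \cref{lem:graded}. Their domain and codomain are continuous in $C$, because colimits of coalgebras are computed in $\C$ and $\otimes$ preserves colimits in each variable. Hence $\mu_-(A,B)$ is continuous. For the same reason, $\CoAlg(- \otimes D, E)$ is continuous for all coalgebras $D$ and $E$. Apply \cref{prop:representable} to both functors.
\end{proof}

\subsection{The convolution algebra}

Let $C$ be a coalgebra and $B$ an algebra. Evaluation is a graded map $e \colon \uC(C,B) \to_C B$. Its universal property says that
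\begin{equation}\label{eq:eval}
\text{$e \bullet -$ is a bijection from maps $X \to_D \uC(C,B)$ to maps $X \to_{C \otimes D} B$.}
\end{equation}

\begin{definition}[{Convolution algebra, cf.\ \cref{app:convolution}}]\label{def:convolution}
The algebra $[C,B]$ has carrier $\uC(C,B)$. Its structure map is the unique $\gamma$ with $e \bullet \gamma = \beta \bullet F_C e$, that is, the unique one that makes $e$ a measuring.
\end{definition}

\begin{proposition}\label{prop:power}
For every algebra $A$ and coalgebra $D$, the function
\[
e \bullet - \colon \mu_D(A,[C,B]) \longrightarrow \mu_{C \otimes D}(A,B)
\]
is a bijection. In particular, $\Alg(A,[C,B]) \cong \mu_C(A,B)$.
\end{proposition}

\begin{proof}
For any $g \colon A \to_D [C,B]$, \cref{lem:graded} gives
\[
e \bullet (g \bullet \alpha) = (e \bullet g) \bullet \alpha, \qquad
e \bullet (\gamma \bullet F_D g) = \beta \bullet F_C e \bullet F_D g = \beta \bullet F_{C \otimes D}(e \bullet g).
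\]
By \eqref{eq:eval}, $g$ is therefore a measuring if and only if $e \bullet g$ is one. So the bijection \eqref{eq:eval} restricts as claimed.
\end{proof}

\subsection{The enrichment}

We have represented $\mu$ in each variable:
\[
\mu_C(A,B) \cong \CoAlg(C, \uAlg(A,B)) \cong \Alg(C \triangleright A, B) \cong \Alg(A,[C,B]).
\]
By the Yoneda lemma, each representing object extends uniquely to a functor of its two arguments for which these bijections are natural. The functors of \cite{NP23} are characterized by the same bijections, so they agree with ours. It remains to assemble the pieces.

\begin{theorem}[{North and P\'eroux \cite[Thm.~31]{NP23}}]\label{thm:main}
Let $\C$ be a locally presentable, closed symmetric monoidal category, and let $F$ be an accessible, lax symmetric monoidal endofunctor of $\C$. Then $\CoAlg$ is closed symmetric monoidal, and $\Alg$ is enriched, tensored, and powered over it, with hom-objects $\uAlg(A,B)$, tensors $C \triangleright A$, and powers $[C,B]$.
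\end{theorem}

\begin{proof}
The claim about $\CoAlg$ is \cref{prop:coalg} and \cref{cor:hom}.

\emph{Enrichment.}
Let $\ev \in \mu_{\uAlg(A,B)}(A,B)$ be the universal element. For $f \in \mu_C(A,B)$, let $\name f \colon C \to \uAlg(A,B)$ be the unique homomorphism with $\name f^* \ev = f$. Thus $\name\ev = \id$. Using \cref{cor:compose}, define composition and identities by
\[
m = \name{\ev \bullet \ev} \colon \uAlg(B,T) \otimes \uAlg(A,B) \to \uAlg(A,T), \qquad j = \name{\id_A} \colon \I \to \uAlg(A,A).
\]
By \eqref{eq:reindex}, we have $(\name g \otimes \name f)^*(\ev \bullet \ev) = g \bullet f$, that is,
\begin{equation}\label{eq:name}
m \circ (\name g \otimes \name f) = \name{g \bullet f}.
\end{equation}
Hence $m \circ (m \otimes \id)$ and $m \circ (\id \otimes m)$ both equal $\name{\ev \bullet \ev \bullet \ev}$, while $m \circ (j \otimes \id)$ and $m \circ (\id \otimes j)$ both equal $\name\ev = \id$. So we have a $\CoAlg$-category. Its underlying category is $\Alg$, by \eqref{eq:name} in grade $\I$.

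\emph{Powers.}
Write $\uCoAlg$ for the internal hom of $\CoAlg$. By definition \cite[Sect.~3.7]{Kel82}, the map $\name e \colon C \to \uAlg([C,B],B)$ exhibits $[C,B]$ as a power if the enriched natural transformation
\[
\uAlg(A,[C,B]) \longrightarrow \uCoAlg(C, \uAlg(A,B))
\]
adjunct to $m \circ (\name e \otimes \id)$ is invertible for all $A$. Apply $\CoAlg(D,-)$ to it. By \eqref{eq:name}, the result is the function $e \bullet - \colon \mu_D(A,[C,B]) \to \mu_{C \otimes D}(A,B)$, which is a bijection by \cref{prop:power}. As $D$ is arbitrary, the transformation is invertible.

\emph{Tensors.}
In the same way, $\name\iota \colon C \to \uAlg(A, C \triangleright A)$ exhibits $C \triangleright A$ as a tensor if the bottom function in the following square is a bijection for all $D$ and $B$.
\[
\begin{tikzcd}[column sep=large]
\Alg(C \triangleright A, {[D,B]}) \ar[r,"- \bullet \iota"] \ar[d,"e \bullet -"'] & \mu_C(A, {[D,B]}) \ar[d,"e \bullet -"]\\
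\mu_D(C \triangleright A, B) \ar[r,"- \bullet \iota"'] & \mu_{D \otimes C}(A,B)
\end{tikzcd}
\]
The square commutes because $\bullet$ is associative. The other three functions are bijections by \cref{prop:tensor,prop:power}.
\end{proof}

\section{Conclusions \& Vista}

We have derived the enrichment of algebras in coalgebras directly from the definitions. The only colimits we formed were computed in $\C$, and we never needed $\Alg$ or $\CoAlg$ to be locally presentable. The proof also separates the roles of the hypotheses. The monoidal structure of $F$ enters through \cref{prop:coalg} and \cref{lem:graded}. Accessibility enters twice, once to make a chain converge and once to choose the maps $\chi_i$.

The two existence arguments differ in how explicit they are. The tensor is the colimit of a specified chain, so it is an inductive type in a coslice category. The hom-coalgebra comes from Freyd's criterion, although for $\id + 1$ it is simply a set of sequences. It would be useful to know for which other functors unrolling gives a description concrete enough to implement in a programming language.

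\appendix

\section{Appendix}

\subsection{Proof of \texorpdfstring{\cref{prop:coalg}}{Proposition \ref{prop:coalg}}}\label{app:coalg}

The tensor product of two homomorphisms is a homomorphism by the naturality of $\nabla$. Precomposing (L1), (L2), and (L3) with the structure maps of the coalgebras involved shows, respectively, that the associators, the unitors, and the symmetry of $\C$ are homomorphisms. Their naturality and coherence equations hold in $\CoAlg$ because the forgetful functor is faithful.

Now take a diagram of coalgebras $C_i$ whose carriers have a colimit $c_i \colon C_i \to C$ in $\C$. The maps $Fc_i \circ \chi_{C_i}$ form a cocone, so there is a unique $\chi_C \colon C \to FC$ that makes every $c_i$ a homomorphism. As the $c_i$ are jointly epic, a map $h$ from $C$ to a coalgebra is a homomorphism if and only if every $h \circ c_i$ is one. Hence $(C,\chi_C)$ is the colimit in $\CoAlg$. \qed

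\subsection{Details for \texorpdfstring{\cref{def:convolution}}{Definition \ref{def:convolution}}}\label{app:convolution}

We check that $[C,B]$ is the convolution algebra of \cite{NP23}. Put $H = \uC(C,B)$, and let $e' \colon H \otimes C \to B$ be evaluation, so that $e = e' \circ \tau$. The structure map used there is a composite $FH \to \uC(FC,FB) \to \uC(C,B)$, whose adjunct $FH \otimes C \to B$ is
\[
\beta \circ Fe' \circ \nabla_{H,C} \circ (FH \otimes \chi_C).
\]
Precomposing with $\tau$ and using (L3) turns this into $\beta \circ Fe \circ \nabla_{C,H} \circ (\chi_C \otimes FH) = \beta \bullet F_C e$. So that structure map is $\gamma$.

\end{document}
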